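\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\title[A short proof of measure rigidity on surfaces]{A short proof of measure rigidity for random dynamics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
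\keywords{Measure rigidity, stationary measures, SRB measures, two-point motion}
\subjclass[2020]{37C40, 37H15, 37D25}

\begin{document}

\begin{abstract}
Brown and Rodriguez Hertz proved that an ergodic hyperbolic stationary measure for a random walk by $C^2$ diffeomorphisms of a closed surface is finitely supported or SRB, unless its stable distribution is non-random. We give a short proof under the original hypotheses. An estimate for the two-point motion produces, at every small scale, many pairs of points displaced transversally to the unstable direction. In the limit, the magnified unstable conditional measures at such a pair are translates of one another in infinitely many ways, and so have exponential densities. The proof uses no normal forms, time change, stable manifolds or Ledrappier--Young formula.
\end{abstract}

\maketitle

\section{Introduction}

A single hyperbolic map usually preserves a great variety of fractal measures. A random composition of several such maps often has very few stationary measures. For linear actions on tori this was discovered by Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and by Benoist and Quint \cite{BQ}. The exponential drift method of \cite{BQ} was developed further by Eskin and Mirzakhani \cite{EM} for the $\mathrm{SL}(2,\R)$-action on moduli space.

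Brown and Rodriguez Hertz carried the method over to surface diffeomorphisms, first for measures of positive entropy \cite{BRH0} and then for all hyperbolic measures \cite{BRH}. They showed that if the stable direction depends on the random word, then the stationary measure is finitely supported or SRB. This theorem underlies the classification results of \cite{Ch,BLOR}. Later drift arguments in smooth dynamics, such as \cite{ALOS,Ro,BEFRH}, reach other settings and, like \cite{BRH}, work in normal form coordinates. B\'enard and Zhang \cite{BZ} have a different approach, based on projection theorems, for compactly supported walks that satisfy uniform gap conditions and are close to preserving volume.

In this article we prove the theorem of \cite{BRH} in its full generality. From smooth ergodic theory we take only Lyapunov charts, unstable manifolds with their conditional measures, and the formal properties of fiber entropy. Suppose that the measure has no atoms and that the stable direction is random. The proof has two independent steps.

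The first step finds, at every small scale $r$, a definite proportion of pairs $x,y$ at distance about $r$ whose displacement is transverse to the unstable direction. Two nearby points are unlikely to stay close for long, and this forces the entropy to be positive. The counting behind Ruelle's inequality \cite{Ru} then yields pairs that the dynamics contracts, and such pairs are transverse.

The second step magnifies the unstable conditional measures at $x$ and $y$ by the factor $1/r$. The two resulting measures on $\R$ depend only on the past of the word. Iterating forward shows that, as $r\to0$, they become proportional after projection along the stable direction. That direction depends only on the future and takes infinitely many values. So infinitely many translates of one limit measure are proportional, and that measure has a density $Ce^{bt}$. The SRB property follows.

Three things make this shorter than \cite{BRH}.
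\begin{enumerate}
\item The scale $r$ is the same for all points, so a multiplicity count (Lemma~\ref{lem:count}) controls the position of an orbit at its stopping time. This replaces the suspension flow, time change, reverse martingale and selection of time intervals in \cite[\S\S8--10]{BRH}.
\item The measures are compared at scale $r$, where the limiting maps are exact translations. This removes the affine parameters, the geometry of intersections of stable and unstable manifolds, and the study of subgroups of the affine group in \cite[\S\S6, 7, 9]{BRH}.
\item Positive entropy is derived directly from the absence of atoms in the stationary measure. This replaces \cite[\S\S11--12]{BRH}, where atomic fiber measures require an entropy rigidity theorem and a second drift argument.
\end{enumerate}

Several ideas are inherited. Changing the future while keeping the past, stopping when a displacement has grown to a fixed size, and taking limits in a Lusin set all come from \cite{BQ,EM,BRH0,BRH}. Lemma~\ref{lem:01} and its proof are from \cite{BRH}. Repulsion of the two-point motion from the diagonal is well known under uniform expansion hypotheses \cite{BS,BQ,Ch,BZ}. Here no uniformity is available, and we combine the repulsion with the ergodic theorem along one of the two orbits. Our magnified limits are a variant of tangent measures \cite[Chapter 14]{Ma}.

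\section{Preliminary definitions and constructions}

Let $M$ be a closed surface with a smooth Riemannian metric. Let $\nu$ be a Borel probability measure on $\Diff^2(M)$ such that
\begin{equation}\label{eq:IC}\tag{$\ast$}
\int \bigl(\log^+|f|_{C^2}+\log^+|f^{-1}|_{C^2}\bigr)\,d\nu(f)<\infty .
\end{equation}
Put $\Sigma_+=\Diff^2(M)^{\N}$. For $\omega=(f_0,f_1,\dots)\in\Sigma_+$ write $f^n_\omega=f_{n-1}\circ\dots\circ f_0$, and let $\hat F(\omega,x)=(\sigma\omega,f_0(x))$, where $\sigma$ is the shift. A probability measure $\hat\mu$ on $M$ is \emph{$\nu$-stationary} if $\int f_*\hat\mu\,d\nu(f)=\hat\mu$. In that case $\nu^\N\times\hat\mu$ is $\hat F$-invariant, and $\hat\mu$ is called \emph{ergodic} if this product is ergodic.

An ergodic $\hat\mu$ has two Lyapunov exponents, counted with multiplicity. It is \emph{hyperbolic} if neither is zero. For almost every $(\omega,x)$, the vectors $v\in T_xM$ for which $\|D_xf^n_\omega v\|$ decays exponentially form the \emph{stable subspace} $E^s_\omega(x)$, and
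\[
D_xf^n_\omega\, E^s_\omega(x)=E^s_{\sigma^n\omega}(f^n_\omega x).
\]
The stable distribution is \emph{non-random} if $E^s_\omega(x)$ agrees almost everywhere with a measurable function of $x$ alone. Such a subbundle is automatically preserved by $\nu$-a.e.\ $f$. The measure $\hat\mu$ is \emph{SRB} if its conditional measures along unstable manifolds are absolutely continuous; Section~\ref{sec:leaf} makes this precise.

\section{Statement of results}

We prove the following, which is Theorem 3.1 of \cite{BRH}.

\begin{theorem}\label{thm:main}
Suppose that $M$ is a closed surface and that the probability measure $\nu$ on $\Diff^2(M)$ satisfies \eqref{eq:IC}. Every ergodic hyperbolic $\nu$-stationary probability measure $\hat\mu$ has at least one of these properties:
\begin{enumerate}
\item its stable distribution is non-random;
\item it has finite support and is preserved by $\nu$-a.e.\ $f$;
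\item it is SRB.
\end{enumerate}
\end{theorem}

The same proof gives the companion result of \cite{BRH} on skew products over a general base; see Section~\ref{sec:general}.

\section{The canonical skew product}

\subsection{Past and future}
Write a word $\xi=(f_i)\in\Sigma=\Diff^2(M)^\Z$ as $(\xi^-,\omega)$, with \emph{past} $\xi^-=(f_i)_{i<0}$ and \emph{future} $\omega=(f_i)_{i\ge0}$. On the Polish space $X=\Sigma\times M$, with a product metric, let $F(\xi,x)=(\sigma\xi,f_0(x))$. Define $f^n_\xi$ for $n\in\Z$ by $F^n(\xi,x)=(\sigma^n\xi,f^n_\xi x)$.

The natural extension of $\nu^\N\times\hat\mu$ is an ergodic $F$-invariant measure $\mu$ on $X$. It projects to $\nu^\Z$, and its fiber measures are the almost sure weak limits
\begin{equation}\label{eq:sample}
\mu_\xi=\lim_{n\to\infty}(f_{-1}\circ\dots\circ f_{-n})_*\hat\mu ;
\end{equation}
see \cite[Chapters I and VI]{LQ}. They depend only on $\xi^-$. Thus $\mu=\mu^-\times\nu^\N$, where $\mu^-$ is the law of $(\xi^-,x)$.

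At almost every $p=(\xi,x)$ there is an Oseledets splitting $T_xM=E^u(p)\oplus E^s(p)$. Here $E^s(p)=E^s_\omega(x)$, whereas $E^u(p)=E^u(\xi^-,x)$ does not depend on the future.

\subsection{Reformulation of Theorem \ref{thm:main}}
When the exponents are $\lambda^s<0<\lambda^u$, let $\kappa_x$ denote the law of the line $E^s_\omega(x)$ for $\omega$ of law $\nu^\N$. We regard it as a measure on the projective bundle $\mathbb PTM$.

\begin{lemma}[cf.\ {\cite[Lemma 9.9]{BRH}}]\label{lem:01}
If $\lambda^s<0<\lambda^u$, then either the stable distribution is non-random or $\kappa_x$ has no atoms for $\hat\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Let $\phi(\omega,x)=\kappa_x(\{E^s_\omega(x)\})$. By equivariance, $\phi(\hat F^n(\omega,x))$ is the conditional probability that $E^s_{\omega'}(x)=E^s_\omega(x)$, given that $\omega'$ shares its first $n$ letters with $\omega$. Apply L\'evy's zero--one law to the event $\{\omega':E^s_{\omega'}(x)=V\}$ for each of the countably many atoms $V$ of $\kappa_x$. We find that $\phi\circ\hat F^n\to1$ almost everywhere on $\{\phi>0\}$.

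The set where $\phi\circ\hat F^n\to1$ is invariant. So if $\{\phi>0\}$ has positive measure, the convergence holds almost everywhere, and $\int\phi=\lim\int\phi\circ\hat F^n=1$. Then almost every $\kappa_x$ is a Dirac mass.
\end{proof}

We say that the stable distribution is \emph{diffuse} if $\lambda^s<0<\lambda^u$ and almost every $\kappa_x$ has no atoms.

\begin{definition}\label{def:pairs}
The measure $\mu$ \emph{has transverse pairs} if there are $c>0$ and $R>1$ with the following property. For every sufficiently small $r>0$ there is a random triple $(\xi^-,x,y)$ such that $(\xi^-,x)$ and $(\xi^-,y)$ both have law $\mu^-$ and, with probability at least $c$,
\begin{equation}\label{eq:pair}
y=\exp_x(rw),\qquad \|w\|\le R,\qquad \dist\bigl(w,E^u(\xi^-,x)\bigr)\ge 1/R .
\end{equation}
\end{definition}

The two steps of the proof are the following theorems. In both, $\hat\mu$ is as in Theorem~\ref{thm:main}.

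\begin{theorem}\label{thm:pairs}
Suppose that $\hat\mu$ has no atoms, and that either the stable distribution is diffuse or both exponents are positive. Then $\mu$ has transverse pairs.
\end{theorem}

\begin{theorem}\label{thm:srb}
If the stable distribution is diffuse and $\mu$ has transverse pairs, then $\hat\mu$ is SRB.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\hat\mu$ has atoms. By stationarity, the finite set of atoms of largest mass is preserved by $\nu$-a.e.\ $f$. By ergodicity $\hat\mu$ is the uniform measure on this set, so (2) holds.

Now suppose that $\hat\mu$ has no atoms. If both exponents are negative, then $E^s=TM$ and (1) holds. They cannot both be positive, by Theorem~\ref{thm:pairs}, because \eqref{eq:pair} is impossible when $E^u=TM$. In the remaining case Lemma~\ref{lem:01} shows that either (1) holds or the stable distribution is diffuse. If it is diffuse, Theorems \ref{thm:pairs} and \ref{thm:srb} give (3).
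\end{proof}

Theorem~\ref{thm:srb} is proved in Sections \ref{sec:mainprop}--\ref{sec:proofprop}, and Theorem~\ref{thm:pairs} in Section~\ref{sec:pairs}.

\section{Background and notation}\label{sec:BG}

We list the standard facts that we use. Those in Sections \ref{sec:charts} and \ref{sec:leaf} are the random versions of the basic constructions in \cite{LY}; see \cite[Chapter VI]{LQ}, and \cite{BL} for a general base. They are stated for $\lambda^s<0<\lambda^u$ and hold for all $p=(\xi,x)$ in an $F$-invariant set $X_0$ of full measure.

\subsection{Lyapunov charts}\label{sec:charts}
Put $\chi=2\lambda^u/3$. There are a measurable family of norms $|\cdot|_p$ on $T_xM$ and a measurable function $\ell\ge1$, with $\ell(F^{\pm1}p)\le e^{\chi/2}\ell(p)$, such that the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} We have $\|v\|\le|v|_p\le\ell(p)\|v\|$, and $|v^u+v^s|_p=|v^u|_p+|v^s|_p$ for $v^u\in E^u(p)$, $v^s\in E^s(p)$.
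\item\label{L2} In these norms, $D_xf_0$ contracts $E^s(p)$ and expands $E^u(p)$ by a factor in $[e^\chi,e^{2\chi}]$.
\item\label{L3} On the ball $\{|z|_p\le1/\ell(p)\}$, the map $\exp_x$ is $2$-bi-Lipschitz for the Riemannian norm and the map $g_p=\exp_{f_0x}^{-1}\circ f_0\circ\exp_x$ is defined. There $z\mapsto D_zg_p$ is $\ell(p)$-Lipschitz for the norms $|\cdot|_p$ and $|\cdot|_{Fp}$.
\end{enumerate}
For $n\ge0$, let $\Lambda_n(p)$ and $J_n(p)$ be the factors by which $D_xf^n_\xi$ expands $E^u(p)$ in these norms and in the Riemannian norm, respectively. Both are multiplicative cocycles, and
\begin{equation}\label{eq:growth}
e^{\chi n}\le\Lambda_n(p)\le e^{2\chi n},\qquad J_n(p)\ge e^{\chi n}/\ell(F^np).
\end{equation}

\subsection{Unstable manifolds and conditional measures}\label{sec:leaf}
For two measures, $m\simeq m'$ means that one is a positive multiple of the other. If $g$ is an embedding, $g^*m$ denotes the pull-back $B\mapsto m(g(B))$. \emph{Vague} convergence means convergence against compactly supported continuous functions.

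The unstable manifold
\[
W^u(p)=\Bigl\{y\in M:\limsup_{n\to\infty}\tfrac1n\log d(f^{-n}_\xi x,f^{-n}_\xi y)<0\Bigr\}
\]
is an injectively immersed $C^1$ line tangent to $E^u(p)$ at $x$. Let $\gamma_p\colon I_p\to W^u(p)$ parametrize it by arc length, with $\gamma_p(0)=x$. The line carries a Radon measure $\mu^u_p$ whose normalized restrictions are the conditional measures of $\mu$ for measurable partitions subordinate to the sets $\{\xi\}\times W^u(p)$. This determines $\mu_p^u$ almost everywhere up to a scalar. By definition, $\hat\mu$ is SRB if $\bar\mu_p:=\gamma_p^*\mu^u_p$ is absolutely continuous for a.e.\ $p$.

Both $\mu_\xi$ and the partition of $M$ into unstable sets are determined by $\xi^-$. We may therefore choose the orientations, the scalars and $X_0$ so that the following hold.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $\gamma_p$ and $\bar\mu_p$ are measurable functions of $(\xi^-,x)$, and $0\in\operatorname{supp}\bar\mu_p$.
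\item\label{U2} $f_0$ maps $W^u(p)$ diffeomorphically onto $W^u(Fp)$, and $(f_0)_*\mu^u_p\simeq\mu^u_{Fp}$.
\item\label{U3} If $p,q\in X_0$ have the same word $\xi$ and $W^u(p)$ meets $W^u(q)$, then these lines coincide and $\mu^u_p\simeq\mu^u_q$.
\end{enumerate}

\subsection{Fiber entropy}\label{sec:ent}
For $k\ge1$ and a finite Borel partition $\cP$ of $M$, let
\[
h(F^k,\cP)=\lim_{n\to\infty}\frac1n\int H_{\mu_\xi}\Bigl(\bigvee_{i=0}^{n}(f^{ik}_\xi)^{-1}\cP\Bigr)\,d\nu^\Z(\xi).
\]
The \emph{fiber entropy} is $h=\sup_\cP h(F,\cP)$. As for ordinary entropy, $h(F^k,\cP)$ is at most $kh$, it tends to $kh$ as the diameter of the cells of $\cP$ tends to zero, and
\begin{equation}\label{eq:onestep}
h(F^k,\cP)\le\int H_{\mu_\xi}\bigl(\cP\mid(f^k_\xi)^{-1}\cP\bigr)\,d\nu^\Z(\xi).
\end{equation}
See \cite[Chapters 0 and I]{LQ}.

\section{Main proposition and proof of Theorem \ref{thm:srb}}\label{sec:mainprop}

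\subsection{Main proposition}
For $a\in\R$ let $\tau_a\colon(-1,1)\to\R$ be the translation $t\mapsto t+a$.

\begin{proposition}\label{prop:main}
Assume the hypotheses of Theorem \ref{thm:srb}, and let $X_1\subset X_0$ have full measure. Then there are $L>1$, a Radon measure $\theta$ on $(-L,L)$ and a non-zero Radon measure $\tilde\theta$ on $(-1,1)$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{Pa} $\tau_a^*\theta\simeq\tilde\theta$ for all $a$ in an infinite compact set $A\subset[1-L,L-1]$;
\item\label{Pb} $\tilde\theta\simeq\tilde u^*\bar\mu_{\bar q}$ for some $\bar q\in X_1$ and some bi-Lipschitz embedding $\tilde u\colon(-1,1)\to I_{\bar q}$ with $\tilde u(0)=0$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:srb}}
Let
\[
Z=\Bigl\{p\in X_0:\limsup_{s\to0^+}\bar\mu_p([-s,s])/s<\infty\Bigr\}.
\]
This set is invariant by \ref{U2}, so it has measure $0$ or $1$. Suppose that $\mu(Z)=1$. By \ref{U3}, for a.e.\ $p$ the measure $\bar\mu_p$ has finite upper density at $\bar\mu_p$-almost every point. It is then absolutely continuous \cite[Theorem 2.12]{Ma}, as required.

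Suppose instead that $\mu(Z)=0$, and apply Proposition~\ref{prop:main} with $X_1=X_0\smallsetminus Z$. Choose $a_i\to a$ in $A$ with $a_i\ne a$. As distributions on $(-1,1)$,
\[
\frac{\tau_{a_i}^*\theta-\tau_a^*\theta}{a_i-a}\longrightarrow\frac{d}{dt}\,\tau_a^*\theta .
\]
Every term on the left lies in the closed line $\R\tilde\theta$, and $\tau_a^*\theta\simeq\tilde\theta$. Hence $\frac d{dt}\tilde\theta=b\tilde\theta$ for some $b\in\R$, and so $\tilde\theta\simeq e^{bt}dt$. By \ref{Pb} we get $\bar q\in Z$, a contradiction.\qed

\section{Preparations for the proof of Proposition \ref{prop:main}}

\subsection{Stopping times}
Given $0<r\le\rho$ and $p\in X_0$, let $n(p)$ be the largest $n\ge0$ with $r\Lambda_n(p)\le\rho$. Then
\begin{equation}\label{eq:stop}
e^{-2\chi}\rho<r\Lambda_{n(p)}(p)\le\rho .
\end{equation}
For fixed $\rho$, \eqref{eq:growth} shows that $n(p)\to\infty$ uniformly in $p$ as $r\to0$.

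\begin{lemma}\label{lem:count}
Let $B\subset X$ be measurable.
\begin{enumerate}[label=(\alph*)]
\item\label{Ca} We have $\mu\{p:F^{n(p)}p\in B\}\le2\mu(B)$.
\item\label{Cb} Given $\ell_0,C\ge1$, there is $N_0=N_0(\ell_0,C)$ such that, for every $s>0$,
\[
\mu\bigl\{q:\ell(q)\le\ell_0,\ \exists\, n\ge0\text{ with }s/C\le J_n(q)\le Cs\text{ and }F^nq\in B\bigr\}\le N_0\,\mu(B).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_0,Y_1,\dots\subset X_0$ be measurable. If every point lies in at most $N_0$ of the sets $F^nY_n$, then
\[
\sum_n\mu(Y_n\cap F^{-n}B)=\sum_n\mu(F^nY_n\cap B)\le N_0\,\mu(B).
\]
If $F^nY_n$ meets $F^{n+m}Y_{n+m}$, there is $q\in Y_{n+m}$ with $F^mq\in Y_n$. It suffices to bound $m$.

For \ref{Ca}, take $Y_n=\{p:n(p)=n\}$. Then $e^{\chi m}\le\Lambda_m(q)=\Lambda_{n+m}(q)/\Lambda_n(F^mq)<e^{2\chi}$, so $m\le1$. For \ref{Cb}, take $Y_n=\{\ell\le\ell_0,\ s/C\le J_n\le Cs\}$. In the same way $e^{\chi m}/\ell_0\le J_m(q)\le C^2$.
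\end{proof}

\subsection{Bounds on distortion}
At the stopping time, a ball of radius about $r$ has been stretched to size about $\rho$ along $E^u$ and collapsed along $E^s$.

\begin{lemma}\label{lem:dist}
Given $\ell_0,L\ge1$, there are $C\ge1$ and $\rho_0>0$ with the following property. Let $0<r\le\rho\le\rho_0$, $p=(\xi,x)\in X_0$ and $n=n(p)$, and suppose that $\ell(p),\ell(F^np)\le\ell_0$. Then the map $G(z)=f^n_\xi(\exp_x(rz))$ satisfies, for $\|z\|\le3L$,
\[
\|D_zG\|\le C\rho,\qquad \|D_zG|_{E^u(p)}\|\ge\rho/C,\qquad \|D_zG|_{E^s(p)}\|\le C\rho\, e^{-\chi n/4}.
\]
\end{lemma}

\begin{proof}
We work in the norms of Section~\ref{sec:charts}. Write $\Lambda_k=\Lambda_k(p)$, $g_i=g_{F^ip}$ and $g^k=g_{k-1}\circ\dots\circ g_0$. We claim that for $0\le k\le n$ the map $g^k$ is defined on the ball $\|z\|\le3Lr$, and that on this ball
\begin{equation}\label{eq:ind}
|D_zg^k-D_0g^k|\le\tfrac12e^{-\chi(n-k)/2}\Lambda_k .
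\end{equation}
This is trivial for $k=0$. Assume it for all indices $i\le k$. Since $|D_0g^i|=\Lambda_i$, we get
\[
|g^iz|\le2\Lambda_i|z|\le6L\ell_0\rho\, e^{-\chi(n-i)}.
\]
Also $\ell(F^ip)\le\ell_0e^{\chi(n-i)/2}$. Hence, if $\rho_0$ is small in terms of $L$, $\ell_0$ and $\chi$, the numbers $\varepsilon_i=\ell(F^ip)|g^iz|$ satisfy
\[
\sum_{i\le k}\varepsilon_i\le\tfrac14e^{-\chi(n-k)/2}.
\]
In particular $g^kz$ lies in the ball of \ref{L3}. The derivative of $g_i$ at $g^iz$ differs by at most $\varepsilon_i$ from $D_0g_i$, which has norm $\Lambda_{i+1}/\Lambda_i\ge1$. Expanding the product of these derivatives gives
\[
|D_zg^{k+1}-D_0g^{k+1}|\le\Lambda_{k+1}\Bigl(\prod_{i\le k}(1+\varepsilon_i)-1\Bigr)\le\tfrac12e^{-\chi(n-k)/2}\Lambda_{k+1},
\]
which completes the induction.

Taking $k=n$ in \eqref{eq:ind}, we see that $D_zg^n$ has norm at most $2\Lambda_n$ and expands $E^u(p)$ by at least $\Lambda_n/2$. Now take $k=\lfloor n/2\rfloor$. By \ref{L2} and \eqref{eq:ind}, the restriction of $D_zg^k$ to $E^s(p)$ has norm at most $(e^{-\chi k}+e^{-\chi(n-k)/2})\Lambda_k$. The product of the remaining $n-k$ derivatives has norm at most $2\Lambda_n/\Lambda_k$. Since $G(z)=\exp_{f^n_\xi x}(g^n(rz))$, the three bounds follow from \eqref{eq:stop}, \ref{L1} and \ref{L3}.
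\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proofprop}

\subsection{Choice of parameters and sets}
Call a compact set $K\subset X_1$ a \emph{Lusin set} if, for some $\delta>0$, the following hold as $p=(\xi,x)$ ranges over $K$:
\begin{itemize}
\item $\ell(p)$ is bounded and $[-\delta,\delta]\subset I_p$;
\item $\gamma_p|_{[-\delta,\delta]}$ varies continuously in the $C^1$ topology;
\item $\bar\mu_p|_{(-\delta,\delta)}$ and $\kappa_x$ vary continuously in the vague topology, and $\kappa_x$ has no atoms.
\end{itemize}
By Lusin's theorem there are such sets of measure arbitrarily close to $1$. Let $c$ and $R$ be as in Definition~\ref{def:pairs}. We choose, in this order:
\begin{enumerate}[label=(\Alph*)]
\item a Lusin set $K$ with $\mu(K)>1-c/10$; we put $\ell_0=\sup_K\ell$ and $L=\ell_0R+1$;
\item $C$ and $\rho_0$ as in Lemma~\ref{lem:dist}, and $N_0=N_0(\ell_0,2C)$ as in Lemma~\ref{lem:count};
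\item a Lusin set $K'$ with $\mu(K')>1-c/(10N_0)$, and a $\delta$ that serves for both $K$ and $K'$;
\item $0<\rho\le\rho_0$ with $2CL\rho<\delta$.
\end{enumerate}
Only $r$ remains free. Below, $o(1)$ denotes a quantity that tends to zero with $r$, uniformly in the points considered.

\subsection{Good configurations}
Take the random triple $(\xi^-,x,y)$ at a small scale $r$, and append an independent future $\omega$ of law $\nu^\N$. Put $\xi=(\xi^-,\omega)$, $p=(\xi,x)$, $q=(\xi,y)$ and $n=n(p)$. Both $p$ and $q$ have law $\mu$.

Suppose that \eqref{eq:pair} holds and that $p,q,F^np\in K$. Let $v=\gamma_p'(0)$. The curves $\gamma_p$ vary uniformly continuously on $K$, and $d(x,y)\le Rr$. So, in $C^1([-L,L])$,
\begin{equation}\label{eq:lines}
r^{-1}\exp_x^{-1}\gamma_p(rt)=tv+o(1),\qquad r^{-1}\exp_x^{-1}\gamma_q(rt)=w+tv+o(1).
\end{equation}
Apply the map $G$ of Lemma~\ref{lem:dist} to these two curves. For small $r$, their images have speed between $\rho/(2C)$ and $2C\rho$. By \ref{U2} we can write the images as
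\begin{equation}\label{eq:u}
f^n_\xi\gamma_p(rt)=\gamma_{F^np}(u(t)),\qquad f^n_\xi\gamma_q(rt)=\gamma_{F^nq}(\tilde u(t)),
\end{equation}
where $u,\tilde u\colon[-L,L]\to\R$ are $C^1$, vanish at $0$, and satisfy
\begin{equation}\label{eq:speed}
\rho/(2C)\le|u'|,|\tilde u'|\le2C\rho .
\end{equation}

Define $a\in\R$ by the condition
\begin{equation}\label{eq:a}
w-av\in E^s_\omega(x).
\end{equation}
By \ref{L1}, $|a|\le|av|_p\le|w|_p\le L-1$. For $|t|\le1$, the segment from $w+tv$ to $(t+a)v$ is parallel to $E^s(p)$ and lies in the ball of radius $3L$. By Lemma~\ref{lem:dist}, its image under $G$ has length $o(1)$. As $G$ is $C\rho$-Lipschitz, \eqref{eq:lines} gives
\begin{equation}\label{eq:merge}
d\bigl(\gamma_{F^nq}(\tilde u(t)),\ \gamma_{F^np}(u(t+a))\bigr)=o(1)\qquad(|t|\le1).
\end{equation}

Call $(\xi^-,x,y,\omega)$ \emph{good} if \eqref{eq:pair} holds, $p,q,F^np\in K$, and in addition $F^nq\in K'$. By Lemma~\ref{lem:count}\ref{Ca}, all the conditions but the last hold with probability at least $c-4c/10$. When they do, $rJ_n(q)=|\tilde u'(0)|$ obeys \eqref{eq:speed}. So by Lemma~\ref{lem:count}\ref{Cb}, with $s=\rho/r$ and $B=X\smallsetminus K'$, the last condition removes probability at most $c/10$. Hence good configurations have probability at least $c/2$.

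\subsection{Passage to the limit}
Let $r_j\to0$. By Fubini's theorem we can fix triples $(\xi_j^-,x_j,y_j)$ such that the set $\Omega_j$ of futures giving a good configuration at scale $r_j$ has
\[
\nu^\N(\Omega_j)\ge c/2.
\]
We attach the index $j$ to the objects defined above, and write $a_j(\omega)$ when the future needs to be shown.

Fix a continuous $\varphi_0\ge0$ with compact support in $(-1,1)$ and $\varphi_0(0)>0$. Pull back $\bar\mu_{p_j}$ to $(-L,L)$, and $\bar\mu_{q_j}$ to $(-1,1)$, by the map $t\mapsto r_jt$. Normalize both so that $\varphi_0$ has integral $1$, and call the results $\theta_j$ and $\tilde\theta_j$. By \ref{U1}, \emph{the measures $\theta_j,\tilde\theta_j$ and the vectors $v_j,w_j$ do not depend on the future.}

\begin{claim}\label{claim:limit}
Choose $\omega_j\in\Omega_j$ for infinitely many $j$. Along a subsequence of these $j$, the numbers $a_j(\omega_j)$ converge to some $a$, and $\theta_j,\tilde\theta_j$ converge vaguely to non-zero measures $\theta,\tilde\theta$. These satisfy $\tau_a^*\theta\simeq\tilde\theta$ and conclusion \ref{Pb} of Proposition~\ref{prop:main}.
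\end{claim}

\begin{proof}
By compactness and \eqref{eq:speed}, we may assume that $a_j\to a$, that $F^{n_j}p_j\to\bar p\in K$, that $F^{n_j}q_j\to\bar q\in K'$, and that $u_j\to u$ and $\tilde u_j\to\tilde u$ uniformly. The maps $u,\tilde u$ are bi-Lipschitz and vanish at $0$.

By \ref{U2} and \eqref{eq:u}, $\theta_j\simeq u_j^*\bar\mu_{F^{n_j}p_j}$. Let $\varphi$ be continuous with compact support in $(-L,L)$. The functions $\varphi\circ u_j^{-1}$, extended by zero, converge uniformly to $\varphi\circ u^{-1}$, and they are supported in $[-2CL\rho,2CL\rho]\subset(-\delta,\delta)$. As $K$ is a Lusin set, it follows that $u_j^*\bar\mu_{F^{n_j}p_j}\to u^*\bar\mu_{\bar p}$ vaguely on $(-L,L)$. The limit gives $\varphi_0$ a positive integral by \ref{U1}, so the normalized measures $\theta_j$ converge too. The same argument applies to $\tilde\theta_j$, using $K'$. The limits satisfy
\[
\theta\simeq(\gamma_{\bar p}\circ u)^*\mu^u_{\bar p}\ \text{ on }(-L,L),\qquad
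\tilde\theta\simeq(\gamma_{\bar q}\circ\tilde u)^*\mu^u_{\bar q}\ \text{ on }(-1,1).
\]
The second relation is \ref{Pb}.

The points $\bar p,\bar q\in X_0$ have the same word, because $F^{n_j}p_j$ and $F^{n_j}q_j$ do. By \eqref{eq:merge}, $\gamma_{\bar q}\circ\tilde u=\gamma_{\bar p}\circ u\circ\tau_a$ on $(-1,1)$. Thus \ref{U3} gives $\mu^u_{\bar p}\simeq\mu^u_{\bar q}$, and therefore $\tilde\theta\simeq\tau_a^*\theta$.
\end{proof}

Apply the claim once, with arbitrary $\omega_j\in\Omega_j$, and discard the indices outside the resulting subsequence. This fixes $\theta$ and $\tilde\theta$ and proves \ref{Pb}. We may also assume that the corresponding points $p_j$ converge in $K$ and that $w_j\to w$. Then $x_j\to x$, $v_j\to v$ and $\kappa_{x_j}\to\kappa_x$, where $\kappa_x$ has no atoms. By \eqref{eq:pair}, $w\notin\R v$.

Now let the futures vary, and put
\[
A=\bigcap_{i}\ \overline{\bigcup_{j\ge i}a_j(\Omega_j)}\ \subset[1-L,L-1].
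\]
Each $a\in A$ is the limit of a subsequence $a_j(\omega_j)$ with $\omega_j\in\Omega_j$. Apply the claim to these futures. The limit measures are still $\theta$ and $\tilde\theta$, since $\theta_j$ and $\tilde\theta_j$ do not depend on the future. Hence $\tau_a^*\theta\simeq\tilde\theta$ for every $a\in A$.

It remains to show that $A$ is infinite. As $w\notin\R v$, the lines $\R(w-av)$, $a\in A$, form a compact set $\mathcal E\subset\mathbb PTM$. By \eqref{eq:a}, any closed neighborhood of $\mathcal E$ contains, for large $j$, all the lines
\[
E^s_\omega(x_j)=\R\bigl(w_j-a_j(\omega)v_j\bigr),\qquad\omega\in\Omega_j .
\]
Such a neighborhood has $\kappa_{x_j}$-measure at least $c/2$ for large $j$, and so has $\kappa_x$-measure at least $c/2$. Therefore $\kappa_x(\mathcal E)\ge c/2$. Since $\kappa_x$ has no atoms, $A$ is infinite.\qed

\section{Proof of Theorem \ref{thm:pairs}}\label{sec:pairs}

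Assume the hypotheses of Theorem~\ref{thm:pairs}. Fix $\lambda>0$ smaller than every positive exponent. Put $b_k(\xi)=\sum_{i=0}^{k-1}\log^+\Lip(f_i^{-1})$, so that
\begin{equation}\label{eq:lip}
d(f^k_\xi x,f^k_\xi y)\ge e^{-b_k(\xi)}d(x,y)\qquad\text{for all }x,y\in M.
\end{equation}
By \eqref{eq:IC} we can fix a finite $\beta>\Ex b_1$. The law of large numbers in $L^1$ gives
\begin{equation}\label{eq:lln}
\Ex\,(b_k/k-\beta)^+\to0\qquad\text{as }k\to\infty.
\end{equation}

\subsection{Nearby points usually separate}

\begin{lemma}\label{lem:expand}
For every $\varepsilon>0$ and every sufficiently large $N$, there are $\rho_1>0$ and a set $U\subset M$ with $\hat\mu(U)>1-\varepsilon$ such that
\[
\nu^\N\bigl\{\omega:d(f^N_\omega x,f^N_\omega y)<e^{\lambda N}d(x,y)\bigr\}\le\varepsilon
\]
whenever $x\in U$ and $d(x,y)<\rho_1$.
\end{lemma}

\begin{proof}
We first check that for $\hat\mu$-a.e.\ $x$,
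\begin{equation}\label{eq:linear}
\sup_{v\in T_xM,\ \|v\|=1}\nu^\N\bigl\{\omega:\|D_xf^N_\omega v\|<2e^{\lambda N}\bigr\}\to0\qquad\text{as }N\to\infty.
\end{equation}
If both exponents are positive, this follows from Oseledets' theorem. Otherwise, fix $\alpha>0$. For a.e.\ $\omega$ and all large $N$, the same theorem gives $\|D_xf^N_\omega v\|\ge2e^{\lambda N}$ for all unit vectors $v$ making an angle at least $\alpha$ with $E^s_\omega(x)$. So the upper limit in \eqref{eq:linear} is at most the largest $\kappa_x$-measure of an arc of length $2\alpha$. This tends to zero with $\alpha$, because $\kappa_x$ has no atoms.

For large $N$, let $U$ be the set where the supremum in \eqref{eq:linear} is at most $\varepsilon/2$. The $C^2$ norm of $f^N_\omega$ is bounded outside a set of $\omega$ of measure at most $\varepsilon/2$, and Taylor's formula then provides $\rho_1$.
\end{proof}

\subsection{Positivity of the entropy}

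\begin{proposition}\label{prop:ent}
The fiber entropy $h$ is positive.
\end{proposition}

\begin{proof}
Put $\Gamma=\lambda+\beta$, and choose $\varepsilon>0$ with $\lambda-(\Gamma+1)\varepsilon>4\Gamma\varepsilon$. Take $N$, $\rho_1$ and $U$ from Lemma~\ref{lem:expand}, with $N$ so large that $\Ex(b_N/N-\beta)^+<\varepsilon$. Let $T=F^N$ and
\[
\psi(\xi,x)=\lambda-\Gamma\,\mathbf 1_{M\smallsetminus U}(x)-\bigl(b_N(\xi)/N-\beta\bigr)^+ .
\]
Then $\int\psi\,d\mu>4\Gamma\varepsilon$. The Birkhoff averages of $\psi$ under $T$ and $T^{-1}$ have the same limit, and it exceeds $4\Gamma\varepsilon$ on a set of positive measure. Hence there are $Y\subset X$ with $\mu(Y)>0$ and $n_0>1/\varepsilon$ such that
\begin{equation}\label{eq:Y}
\sum_{k=-j}^{n-1}\psi(T^kp)\ge4\Gamma\varepsilon(n+j)\qquad(p\in Y,\ j\ge0,\ n\ge n_0).
\end{equation}
For $p=(\xi,x)$ consider the open Bowen ball
\[
B_n(p)=\bigl\{y:d(f^{kN}_\xi x,f^{kN}_\xi y)<\rho_1\text{ for }0\le k\le n\bigr\}.
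\]
We will show that, with $C_1=(1-e^{-\varepsilon})^{-1}$,
\begin{equation}\label{eq:bowen}
\int_Y\mu_\xi(B_n(p))\,d\mu(p)\le C_1e^{-\varepsilon n}\qquad(n\ge n_0).
\end{equation}
This suffices. Indeed, let $\cP$ have cells of diameter less than $\rho_1$. The cell of $\bigvee_{k=0}^n(f^{kN}_\xi)^{-1}\cP$ containing $x$ lies in $B_n(p)$. By Jensen's inequality, the mean entropy of this partition is at least
\[
\int_Y-\log\mu_\xi(B_n(p))\,d\mu(p)\ge\mu(Y)\log\frac{\mu(Y)e^{\varepsilon n}}{C_1}.
\]
So $Nh\ge h(F^N,\cP)\ge\varepsilon\mu(Y)>0$.

To prove \eqref{eq:bowen}, fix $n\ge n_0$ and start a second orbit in the remote past. Let $p=(\xi,x)$ have law $\mu$, and put $x_k=f^{kN}_\xi x$. Given $m\ge1$, let $y_{-m}$ have law $\hat\mu$ and be independent of $p$. For $k\ge-m$ put
\[
y_{k+1}=f^N_{\sigma^{kN}\xi}(y_k),\qquad d_k=d(x_k,y_k).
\]
The pair $(x_{-m},y_{-m})$ has law $\hat\mu\times\hat\mu$ and is independent of $(f_i)_{i\ge-mN}$. As $\hat\mu$ has no atoms, $d_k>0$ almost surely.

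Say that step $k$ \emph{fails} if $x_k\in U$, $d_k<\rho_1$ and $d_{k+1}<e^{\lambda N}d_k$. From \eqref{eq:lip} and the definition of $\psi$,
\begin{equation}\label{eq:gain}
\frac1N\log\frac{d_{k+1}}{d_k}\ge
\begin{cases}
\psi(T^kp)&\text{if $d_k<\rho_1$ and step $k$ does not fail},\\
\psi(T^kp)-\Gamma&\text{in all cases}.
\end{cases}
\end{equation}
Conditionally on $x_{-m}$, $y_{-m}$ and the maps $f_i$ with $-mN\le i<kN$, step $k$ fails with probability at most $\varepsilon$, by Lemma~\ref{lem:expand}. So the number $S_j$ of failures among the steps $-j\le k<n$ satisfies $\Ex e^{S_j}\le(1+2\varepsilon)^{n+j}$. By Markov's inequality, outside an event of probability at most $\sum_{j\ge0}e^{-\varepsilon(n+j)}=C_1e^{-\varepsilon n}$ we have
\begin{equation}\label{eq:few}
S_j<3\varepsilon(n+j)\qquad\text{for all }0\le j\le m.
\end{equation}

Suppose that \eqref{eq:few} holds, that $p\in Y$, and that $y_0\in B_n(p)$. Let $1\le j\le m$, and assume that $d_k<\rho_1$ for $-j<k\le n$, as is the case for $j=1$. Sum \eqref{eq:gain} over $-j\le k<n$, using the second line for the failures and for $k=-j$. By \eqref{eq:Y},
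\[
\frac1N\log\frac{d_n}{d_{-j}}\ge4\Gamma\varepsilon(n+j)-\Gamma(S_j+1)\ge\Gamma\varepsilon j .
\]
Thus $d_{-j}<\rho_1e^{-N\Gamma\varepsilon j}<\rho_1$, and the assumption holds for $j+1$. By induction, $d_{-m}<\rho_1e^{-N\Gamma\varepsilon m}$. The probability of this last event tends to zero as $m\to\infty$, since $\hat\mu\times\hat\mu$ gives no mass to the diagonal. We conclude that
\[
\limsup_{m\to\infty}\Prob\bigl(p\in Y,\ y_0\in B_n(p)\bigr)\le C_1e^{-\varepsilon n}.
\]
By \eqref{eq:sample}, the conditional law of $y_0$ given $p$ converges to $\mu_\xi$ as $m\to\infty$. Since $B_n(p)$ is open, Fatou's lemma gives \eqref{eq:bowen}.
\end{proof}

\subsection{Construction of transverse pairs}
For small $r$, let $\cP_r$ be a Voronoi partition of $M$ for a maximal $r/2$-separated set. Its cells have diameter at most $r$. There is $C_0$, depending only on $M$, such that for $s\ge1$ a ball of radius $sr$ meets at most $C_0s^2$ cells.

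By Proposition~\ref{prop:ent} we can choose $c>0$ with $8\beta c<h$. By \eqref{eq:lln} and Oseledets' theorem, we can fix $k$ so large that
\begin{equation}\label{eq:k}
\log(2C_0)+2\Ex(b_k-k\beta)^+\le2\beta ck
\end{equation}
and that, on a set of $\mu$-measure greater than $1-c$,
\begin{equation}\label{eq:three}
\|D_xf^k_\xi v\|\ge3\|v\|\qquad\text{for all }v\in E^u(\xi,x).
\end{equation}
Then fix $R_0$ such that, with probability greater than $1-c$,
\begin{equation}\label{eq:R0}
\max\bigl\{e^{b_k(\xi)},\ \|Df^k_\xi\|_\infty,\ |f^k_\xi|_{C^2}\bigr\}\le R_0 .
\end{equation}

Draw $(\xi,x)$ from $\mu$. Then draw $y$ from $\mu_\xi$ conditioned on the cell of $(f^k_\xi)^{-1}\cP_r$ that contains $x$. The pair $(\xi,y)$ also has law $\mu$, and
\[
d(f^k_\xi x,f^k_\xi y)\le r,\qquad d(x,y)\le re^{b_k(\xi)}.
\]
The common cell is a function of $(\xi,y)$. Given $\xi$ and this cell, $x$ and $y$ are independent. So the right side of \eqref{eq:onestep}, for $\cP=\cP_r$, equals the conditional entropy $H(\cP_r(x)\mid\xi,y)$.

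Let $\mathcal D$ be the event $d(x,y)>r$. Given $\xi$ and $y$, there are at most $C_0$ possibilities for the cell $\cP_r(x)$ if $\mathcal D$ fails, and at most $C_0e^{2b_k(\xi)}$ if it holds. Hence, for all small $r$, Section~\ref{sec:ent} and \eqref{eq:k} give
\begin{align*}
8\beta ck\le h(F^k,\cP_r)\le H(\cP_r(x)\mid\xi,y)&\le\log(2C_0)+2\Ex(b_k\mathbf 1_{\mathcal D})\\
&\le2\beta ck+2\beta k\Prob(\mathcal D).
\end{align*}
Thus $\Prob(\mathcal D)\ge3c$, and with probability at least $c$ the events $\mathcal D$, \eqref{eq:three} and \eqref{eq:R0} all occur.

When they do and $r$ is small, $y=\exp_x(rw)$ with $1<\|w\|\le R_0$, and Taylor's formula gives $\|D_xf^k_\xi w\|\le2$. Let $s=\dist(w,E^u(\xi,x))$. Comparing $w$ with the nearest vector of $E^u(\xi,x)$, we get $2\ge3(1-s)-R_0s$, so $s\ge1/(R_0+3)$. The triple $(\xi^-,x,y)$ therefore satisfies Definition~\ref{def:pairs} with $R=R_0+3$.\qed

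\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{General skew products}\label{sec:general}

Independence of the maps played a limited role above, and the argument also proves \cite[Theorem 4.10]{BRH}. Let $\sigma$ now be an invertible ergodic transformation of a Polish probability space $(\Omega,\mathbf P)$. Let $\xi\mapsto f_\xi\in\Diff^2(M)$ be a measurable map whose law satisfies \eqref{eq:IC}, and put $F(\xi,x)=(\sigma\xi,f_\xi x)$. Let $\mu$ be an ergodic hyperbolic $F$-invariant probability measure that projects to $\mathbf P$.

\begin{theorem}
Let $\hat\cF$ be a $\sigma$-algebra on $\Omega$ with $\sigma\hat\cF\subset\hat\cF$, for which $\xi\mapsto f_{\sigma^{-1}\xi}$ and $\xi\mapsto\mu_\xi$ are measurable. Let $\cF$ be the $\mu$-completion of the product of $\hat\cF$ with the Borel $\sigma$-algebra of $M$. If almost every $\mu_\xi$ has no atoms and $E^s$ is not $\cF$-measurable, then almost every $\mu^u_p$ is absolutely continuous.
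\end{theorem}

\begin{proof}
The exponents have opposite signs, since otherwise $E^s$ would be $\{0\}$ or $TM$. Read $\xi^-$ as the atom of $\hat\cF$ containing $\xi$. Read a \emph{future} as a point of that atom, drawn from the conditional measure of $\mathbf P$. As $\mu_\xi$ depends only on $\xi^-$, this measure is also the conditional law of $\xi$ given $(\xi^-,x)$. Replace $\kappa_x$ by the conditional law of $E^s$ given $(\xi^-,x)$. Sections \ref{sec:mainprop}--\ref{sec:proofprop} then apply as written.

In Lemma~\ref{lem:01}, $\phi(F^np)$ becomes the conditional probability of the event $\{E^s=E^s(p)\}$ given $F^{-n}\cF$. These $\sigma$-algebras increase, and $E^s$ is measurable for their join. So L\'evy's law applies on almost every atom of $\cF$, and the rest of that proof is unchanged.

In Section~\ref{sec:pairs}, the ergodic theorem gives \eqref{eq:lln}, and $U$ becomes an $\cF$-measurable set of points $(\xi,x)$. In Lemma~\ref{lem:expand} we remove from $U$ a set of small measure, so that one bound on the $C^2$ norm holds with conditional probability at least $1-\varepsilon/2$ throughout $U$. In Proposition~\ref{prop:ent} we draw $y_{-m}$, given $p$, from $\mu_{\sigma^{-mN}\xi}$. Then for every $k$, given $\xi$, the points $x_k$ and $y_k$ are independent with law $\mu_{\sigma^{kN}\xi}$. In particular $y_0$ has conditional law $\mu_\xi$, and $d_{-m}$ has a fixed law with no atom at $0$. Finally, the triple $((\sigma^{kN}\xi)^-,x_k,y_k)$ determines which earlier steps failed, and given this triple step $k$ fails with probability at most $\varepsilon$. These are the only properties of the second orbit that were used.
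\end{proof}

\end{document}
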